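\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Zero Biasing and the Quadratic Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the quadratic Wasserstein distance to the normal law, with the best possible constant, by a weighted $L^{2}$ distance between a distribution function and its zero bias transform. It follows that a standardized sum $S$ of independent centered variables $X_{i}$ satisfies $W_{2}(S,Z)^{2}\leq\sum_{i}\E[X_{i}^{4}]$. We also show that the optimal constant in this inequality is strictly less than one. This proves the quadratic case of a conjecture of Dedecker, Merlev\`ede and Rio, who obtained the constant $46.6$ for identically distributed summands.
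\end{abstract}

\maketitle

\section{Background and Introduction}

Let $X_{1},\dots,X_{n}$ be independent mean zero random variables whose variances $\sigma_{i}^{2}$ add up to one, and write
\[ S=\sum_{i=1}^{n}X_{i},\qquad L_{q}=\sum_{i=1}^{n}\E|X_{i}|^{q}. \]
Throughout, $Z$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$. One way to measure the error in the central limit theorem is to ask how closely $S$ and $Z$ can be coupled. For $p\geq1$, the Wasserstein distance $W_{p}(X,Y)$ is the infimum of $(\E|X-Y|^{p})^{1/p}$ over all couplings of $X$ and $Y$. On the real line it is attained by the monotone coupling.

The case $p=1$ goes back to Esseen \cite{Ess}. Rio \cite{Rio09} proved that
\begin{equation}\label{rio}
W_{p}(S,Z)^{p}\leq c_{p}L_{2+p}
\end{equation}
for $1<p\leq2$, with $c_{p}$ depending only on $p$, and Bobkov \cite{Bob} extended this to $p>2$. For i.i.d.\ summands with a fixed law, the asymptotic behavior of the left-hand side is described in \cite{Rio11}. Multivariate fourth moment bounds for $W_{2}$ were obtained by Bonis \cite{Bon} and, with sharp rates in the dimension, by Fang, Su, Wang and Wang \cite{FSWW}.

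Our concern is the size of the constant in (\ref{rio}), and from now on $c_{p}$ denotes its smallest admissible value. Goldstein \cite{Gol} and Tyurin \cite{Tyu} independently showed that $c_{1}\leq1$. Recently Dedecker, Merlev\`ede and Rio \cite{DMR} gave numerical constants for $1<p\leq2$ and i.i.d.\ summands. For $p=2$ their result reads $W_{2}(S,Z)\leq6.825\sqrt{L_{4}}$, which corresponds to the constant $46.6$ in (\ref{rio}). In the introduction to that paper they conjecture that the constant is less than $1$. We prove the conjecture for $p=2$, without assuming that the summands are identically distributed. The range $1<p<2$ remains open.

The bound $c_{1}\leq1$ comes from Stein's method \cite{Stn} and the zero bias transformation of Goldstein and Reinert \cite{GoRe}. If $X$ has mean zero and variance $\sigma^{2}\in(0,\infty)$, then $X^{*}$ has the zero bias distribution for $X$ when
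\[ \E[Xg(X)]=\sigma^{2}\E[g'(X^{*})] \]
for all Lipschitz $g$. The centered normal laws are the fixed points of this transformation, and Stein's equation gives $W_{1}(X,Z)\leq2\int|F_{X}-F_{X^{*}}|$ when $\sigma=1$. That argument relies on the dual description of $W_{1}$ by Lipschitz test functions, and it does not carry over to $W_{2}$. The quadratic distance can be bounded by a Stein kernel \cite{LNP}, but discrete laws have no such kernel. We will instead use the quantity
\[ D(X)=\int\frac{\left(F_{X}(x)-F_{X^{*}}(x)\right)^{2}}{f_{X^{*}}(x)}\,dx, \]
where $f_{X^{*}}$ is the density of $X^{*}$ and the integral extends over the set where this density is positive.

In Section 2 we relate $D(X)$ to the second order form of Stein's identity and bound it by a fourth moment. In Section 3 we integrate by parts along the graph of the monotone coupling to obtain

\begin{thm}\label{1.1}
If $X$ is bounded, with mean zero and variance one, then
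\[ W_{2}(X,Z)^{2}+\frac{3}{4}W_{2}(X,Z)^{4}\leq3D(X). \]
The constant $3$ cannot be lowered, even if the second term on the left is dropped.
\end{thm}

Section 4 deals with sums. There $D$ is controlled by Jensen's inequality, which leads to our main result.

\begin{thm}\label{1.2}
Let $X_{1},\dots,X_{n}$ be independent, with mean zero, finite fourth moments, and $\sum_{i}\E[X_{i}^{2}]=1$. Then
\[ W_{2}(S,Z)^{2}+\frac{3}{4}W_{2}(S,Z)^{4}\leq\sum_{i=1}^{n}\E[X_{i}^{4}]. \]
In particular, if $\xi_{1},\xi_{2},\dots$ are i.i.d.\ with mean zero and variance $\sigma^{2}>0$, then for every $n$,
\[ W_{2}\left(\xi_{1}+\dots+\xi_{n},\,\sigma\sqrt{n}\,Z\right)\leq\sigma^{-1}\sqrt{\E[\xi_{1}^{4}]}. \]
\end{thm}

We end by localizing the proof of Theorem \ref{1.1}, which shows that the conjecture holds with strict inequality.

\begin{thm}\label{1.3}
The best constant in the inequality $W_{2}(S,Z)^{2}\leq c_{2}L_{4}$ satisfies
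\[ 0.4047<c_{2}<1. \]
\end{thm}

\section{The Zero Bias Discrepancy}

In this section $X$ is bounded, with mean zero and variance $\sigma^{2}>0$, and $x_{-}<0<x_{+}$ are the endpoints of its support. We recall from \cite{GoRe} that
\[ f_{X^{*}}(x)=\sigma^{-2}\E[X;X>x],\qquad1-F_{X^{*}}(x)=\sigma^{-2}\E[X(X-x);X>x]. \]
The density is positive on $(x_{-},x_{+})$. Outside $[x_{-},x_{+}]$, both $f_{X^{*}}$ and $F_{X}-F_{X^{*}}$ vanish.

\begin{defn}
The \emph{defect} of $X$ is the function
\[ e_{X}(x)=\frac{F_{X}(x)-F_{X^{*}}(x)}{f_{X^{*}}(x)},\qquad x_{-}<x<x_{+}, \]
extended by zero elsewhere. We call $D(X)=\E[e_{X}(X^{*})^{2}]$ the \emph{zero bias discrepancy} of $X$.
\end{defn}

For $c>0$ we have $e_{cX}(cx)=c\,e_{X}(x)$, and so $D(cX)=c^{2}D(X)$. The formulas above show that on $(x_{-},x_{+})$,
\begin{equation}\label{b}
e_{X}(x)=b(x)-x,\qquad b(x):=\frac{\E[X^{2}-\sigma^{2};X>x]}{\E[X;X>x]}.
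\end{equation}
The function $b$ is bounded. Indeed, for $x\geq0$ the numerator is at most a constant times $\PP\{X>x\}$ in absolute value, while the denominator is at least $\E[X\mid X>0]\,\PP\{X>x\}$. For $x<0$ one argues in the same way with the complementary events. By Fubini's theorem,
\begin{equation}\label{second}
\E[(X^{2}-\sigma^{2})g(X)]=\sigma^{2}\E[b(X^{*})g'(X^{*})]
\end{equation}
for all Lipschitz $g$. Two applications of Stein's identity give
\[ \E[(Z^{2}-1)g(Z)]=\E[Zg'(Z)]=\E[g''(Z)] \]
for smooth $g$. Thus the normal law satisfies (\ref{second}) with $b(x)=x$, and the defect records the error in this second order equation.

Our first lemma plays the part of the estimate $W_{1}(X,X^{*})\leq\E|X|^{3}/(2\sigma^{2})$ of \cite{Gol,Tyu}.

\begin{lem}\label{2.2}
$D(X)\leq\E[X^{4}]/(3\sigma^{2})$.
\end{lem}

\begin{proof}
By scaling we may take $\sigma=1$. Put $\mu=\E[X^{4}]$. We first recall the Chernoff type bound $\Var g(X)\leq\E[g'(X^{*})^{2}]$ for Lipschitz $g$ (see \cite{Che,DGLS}). To prove it, let $X'$ be an independent copy of $X$. By the Cauchy--Schwarz inequality,
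\begin{align*}
\Var g(X)&=\E\left[(g(X)-g(X'))^{2};X'<X\right]\\
&\leq\int g'(x)^{2}\,\E[X-X';X'\leq x<X]\,dx,
\end{align*}
and the last expectation equals
\[ F_{X}(x)\E[X;X>x]-(1-F_{X}(x))\E[X;X\leq x]=f_{X^{*}}(x). \]

Now take $g'=b$ on $(x_{-},x_{+})$ in (\ref{second}). This gives
\[ \E[b(X^{*})^{2}]=\E[(X^{2}-1)g(X)]\leq\sqrt{\mu-1}\,\sqrt{\E[b(X^{*})^{2}]}, \]
so $\E[b(X^{*})^{2}]\leq\mu-1$. The choice $g(x)=x^{2}/2$ gives $\E[X^{*}b(X^{*})]=(\mu-1)/2$, and the definition of $X^{*}$ gives $\E[(X^{*})^{2}]=\mu/3$. Hence
\[ D(X)=\E[(b(X^{*})-X^{*})^{2}]\leq(\mu-1)-(\mu-1)+\frac{\mu}{3}=\frac{\mu}{3}.\qedhere \]
\end{proof}

\section{Integrating Along the Monotone Coupling}

We now suppose that $X$ is bounded with mean zero and variance one. Let $Q=F_{X}^{-1}\circ\Phi$, so that $(Q(Z),Z)$ is the monotone coupling of $X$ and $Z$. Then
\[ W_{2}(X,Z)^{2}=2(1-m),\qquad m:=\E[ZQ(Z)]. \]
Since $Q$ is nondecreasing, nonconstant and bounded, we have $0<m<1$.

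The distance $W_{2}(X,Z)$ is an integral against the law of $X$, whereas $D(X)$ is an integral against the law of $X^{*}$, and these laws may be mutually singular. In order to compare the two, we carry both on the graph of $Q$ with its jumps filled in. For each $t\in\mathbb{R}$ there is exactly one pair $(x,z)=(x(t),z(t))$ with
\[ x+z=t,\qquad Q(z-)\leq x\leq Q(z+). \]
Both coordinates are nondecreasing $1$-Lipschitz functions of $t$. As $t\rightarrow\pm\infty$, we have $x\rightarrow x_{\pm}$ and $z\rightarrow\pm\infty$. We regard $dx$, $dz$ and $du:=\varphi(z)\,dz$ as nonnegative measures on the $t$-axis, and integrals against them are taken over all $t\in\mathbb{R}$. Under the probability measure $du$, the pair $(x,z)$ is distributed as $(Q(Z),Z)$.

Define the following functions of $t$:
\[ a=\int_{z}^{\infty}Q(y)\varphi(y)\,dy,\qquad\beta=\int_{z}^{\infty}(Q(y)^{2}-1)\varphi(y)\,dy, \]
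\[ e=\frac{\beta}{a}-x,\qquad k=\frac{a}{\varphi(z)},\qquad r=zk-x. \]
Write $T=\min\{\Phi(z),1-\Phi(z)\}$. Since $Q(Z)$ is bounded and centered and $Q(Z)^{2}-1$ is centered, there is a constant $C$, depending on $X$, with $|a|,|\beta|\leq CT$. Also, $\E[Q(Z)\mid Z>z]$ is positive and nondecreasing in $z$, while $\E[Q(Z)\mid Z<z]$ is negative and nondecreasing. Enlarging $C$, we therefore have $a\geq T/C$.

It follows that $e$ is bounded, that $k$ lies between two positive multiples of $1/(1+|z|)$, and that $r$ is bounded. These estimates make all the integrals below absolutely convergent and all the boundary terms at $t=\pm\infty$ zero.

The functions just defined are locally Lipschitz in $t$. Since $x=Q(z)$ almost everywhere for $dz$, we have $da=-x\,du$ and $d\beta=-(x^{2}-1)\,du$. Consequently,
\begin{equation}\label{diff}
da=-x\,du,\qquad d(ae)=du-a\,dx,\qquad dk=r\,dz.
\end{equation}
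For $dx$-almost every $t$, the point $x(t)$ lies in $(x_{-},x_{+})$ and is not an atom of $X$. For such $t$ the events $\{Z>z\}$ and $\{Q(Z)>x\}$ agree almost surely, so $a=f_{X^{*}}(x)$ and, by (\ref{b}), $e=e_{X}(x)$. In particular,
\begin{equation}\label{xmeasure}
\int a\,dx=1,\qquad\int e^{2}a\,dx=D(X).
\end{equation}

We split the proof of the inequality in Theorem \ref{1.1} into two steps, with $\int e^{2}\,du$ as the intermediate quantity.

\begin{lem}\label{3.1}
$\displaystyle W_{2}(X,Z)^{2}+\frac{3}{4}W_{2}(X,Z)^{4}\leq\int e^{2}\,du$.
\end{lem}

\begin{proof}
From (\ref{diff}) and $a=k\varphi(z)$ we obtain
\begin{align*}
d(az)&=k\,du-xz\,du,\\
d(x\varphi(z))&=\frac{a}{k}\,dx-xz\,du,\\
d(zk^{2}\varphi(z))&=(k^{2}+2zkr-z^{2}k^{2})\,du=(k^{2}+r^{2}-x^{2})\,du,\\
d(ae\log k)&=\log k\,(du-a\,dx)+er\,du.
\end{align*}
Each left-hand side integrates to zero. The first two identities give
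\[ \int k\,du=\int\frac{1}{k}\,a\,dx=m, \]
and the third then gives
\[ \int r^{2}\,du=1-\int k^{2}\,du\leq1-m^{2}. \]
Both $du$ and $a\,dx$ are probability measures, so the fourth identity and Jensen's inequality show that
\[ \int er\,du=-\int\log k\,du-\int\log\frac{1}{k}\;a\,dx\geq-2\log m. \]
By the Cauchy--Schwarz inequality,
\[ \int e^{2}\,du\geq\frac{4\log^{2}m}{1-m^{2}}. \]

Finally, set $\eta=1-m\in(0,1)$. Since $\log^{2}(1-\eta)\geq\eta^{2}(1+\eta)$,
\[ \frac{4\log^{2}m}{1-m^{2}}\geq\frac{4\eta(1+\eta)}{2-\eta}\geq2\eta(1+\eta)\left(1+\frac{\eta}{2}\right)\geq2\eta+3\eta^{2}. \]
This is the claim, because $W_{2}(X,Z)^{2}=2\eta$.
\end{proof}

The second step rests on the fact that the defect cannot point too strongly toward the origin.

\begin{lem}\label{3.2}
We have $1+xe\geq0$ for every $t$, and
\[ 3D(X)=\int e^{2}(3+2xe)\,du. \]
In particular, $\int e^{2}\,du\leq3D(X)$.
\end{lem}

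\begin{proof}
By the definitions of $a$ and $\beta$,
\[ (1+xe)\,a=a+x\beta-x^{2}a=\int_{z}^{\infty}(Q(y)-x)(1+xQ(y))\varphi(y)\,dy. \]
If $x\geq0$, the integrand is nonnegative because $Q(y)\geq x$ for $y>z$. Suppose that $x<0$. The integral of the same function over the whole line is zero, since $Q(Z)$ has mean zero and variance one. Hence
\[ (1+xe)\,a=\int_{-\infty}^{z}(x-Q(y))(1+xQ(y))\varphi(y)\,dy, \]
and this is nonnegative because $Q(y)\leq x<0$ for $y<z$.

Next, (\ref{diff}) gives $a\,de=(1+xe)\,du-a\,dx$, and therefore
\begin{equation}\label{cubic}
d(ae^{3})=e^{2}(3+2xe)\,du-3e^{2}a\,dx.
\end{equation}
Integrating and using (\ref{xmeasure}) proves the identity. The last assertion follows from $3+2xe\geq1$.
\end{proof}

By scaling, the first part of Lemma \ref{3.2} shows that every bounded mean zero variable $Y$ with variance $\sigma^{2}>0$ satisfies
\begin{equation}\label{onesided}
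\sigma^{2}+Y^{*}e_{Y}(Y^{*})\geq0\quad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{1.1}]
The inequality is the combination of Lemmas \ref{3.1} and \ref{3.2}. To see that $3$ is optimal, we collapse each tail of the normal law to a point. For $c>0$, put $x_{c}=\E[Z\mid Z>c]=\varphi(c)/(1-\Phi(c))$ and
\[ Y=Z\,1_{\{|Z|\leq c\}}+x_{c}\sgn(Z)\,1_{\{|Z|>c\}}. \]
Write $\E[Y^{2}]=v=1-\delta$. Conditionally on $Z>c$, the variable $c(Z-c)$ converges to a standard exponential, together with its moments, as $c\rightarrow\infty$. Thus
\[ x_{c}-c\sim\frac{1}{c},\qquad\delta=2(1-\Phi(c))\Var(Z\mid Z>c)\sim\frac{2\varphi(c)}{c^{3}}. \]
Let $X=Y/\sqrt{v}$. As $Y$ is a nondecreasing function of $Z$ and $\E[YZ]=v$, we have $W_{2}(X,Z)^{2}=2-2\sqrt{v}\sim\delta$.

It remains to estimate $D(X)=D(Y)/v$. For $|x|<c$, we have $f_{Y^{*}}(x)=\varphi(x)/v$ and
\[ |F_{Y}(x)-F_{Y^{*}}(x)|=\frac{\delta}{v}\left|\Phi(x)-\frac{1}{2}\right|\leq\frac{\delta}{2v}. \]
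This interval contributes at most $c\delta^{2}/(2v\varphi(c))=o(\delta)$ to $D(Y)$. For $c<x<x_{c}$, we have $f_{Y^{*}}(x)=\varphi(c)/v$ and $e_{Y}(x)=x_{c}-x-v/x_{c}$. Substituting $y=c(x_{c}-x)$, we see that this interval and its reflection together contribute
\[ (1+o(1))\frac{2\varphi(c)}{c^{3}}\int_{0}^{1}(y-1)^{2}\,dy\sim\frac{\delta}{3}. \]
Hence $W_{2}(X,Z)^{2}/D(X)\rightarrow3$.
\end{proof}

\section{Independent Sums}

We return to the setting of the introduction, with $L_{4}<\infty$. If we truncate each $X_{i}$ at level $K$, center it, and rescale so that the total variance is one, then the new summands converge to the original ones in fourth mean as $K\rightarrow\infty$. Both $L_{4}$ and $W_{2}(S,Z)$ converge under this approximation. In proving upper bounds we may therefore assume that the $X_{i}$ are bounded, and we may discard those with variance zero.

We use the construction of $S^{*}$ from \cite{GoRe}. Let $X_{i}^{*}$ have the zero bias distribution for $X_{i}$, and let $I$ be a random index with $\PP\{I=i\}=\sigma_{i}^{2}$. Take these variables to be independent of each other and of the summands. Writing $S_{i}=S-X_{i}$, the variable
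\[ S^{*}=S_{I}+X_{I}^{*} \]
has the zero bias distribution for $S$. Set $Y_{i}=e_{X_{i}}(X_{i}^{*})$. By Lemma \ref{2.2},
\begin{equation}\label{Y}
\E[Y_{I}^{2}]=\sum_{i=1}^{n}\sigma_{i}^{2}D(X_{i})\leq\frac{L_{4}}{3}.
\end{equation}

\begin{lem}\label{4.1}
$e_{S}(S^{*})=\E[Y_{I}\mid S^{*}]$ almost surely.
\end{lem}

\begin{proof}
For every $i$ we have $F_{S}(x)=\E[F_{X_{i}}(x-S_{i})]$, while
\[ F_{S^{*}}(x)=\sum_{i}\sigma_{i}^{2}\,\E[F_{X_{i}^{*}}(x-S_{i})]. \]
Therefore, for almost every $x$,
\[ e_{S}(x)f_{S^{*}}(x)=F_{S}(x)-F_{S^{*}}(x)=\sum_{i=1}^{n}\sigma_{i}^{2}\,\E\left[e_{X_{i}}(x-S_{i})f_{X_{i}^{*}}(x-S_{i})\right]. \]
Integrating against a bounded measurable function $g$ gives $\E[g(S^{*})e_{S}(S^{*})]=\E[g(S^{*})Y_{I}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Lemma \ref{4.1}, Jensen's inequality and (\ref{Y}) give
\begin{equation}\label{DS}
D(S)\leq\E[Y_{I}^{2}]\leq\frac{L_{4}}{3},
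\end{equation}
so the first assertion follows from Theorem \ref{1.1}. For the second, take $X_{i}=\xi_{i}/(\sigma\sqrt{n})$ and multiply through by $n\sigma^{2}$.
\end{proof}

\begin{rem*}
The monotone coupling is optimal for every $p\geq1$. Hence H\"older's inequality, the bound $c_{1}\leq1$, and Theorem \ref{1.2} give
\[ W_{p}(S,Z)^{p}\leq L_{3}^{2-p}L_{4}^{p-1},\qquad1\leq p\leq2. \]
The right-hand side equals $L_{2+p}$ when all the summands take values in a common set $\{-\tau,0,\tau\}$. In general it is larger, so this does not settle the conjecture for $1<p<2$.
\end{rem*}

The quartic term in Theorem \ref{1.2} keeps the ratio $W_{2}(S,Z)^{2}/L_{4}$ away from one unless $L_{4}$ is small. To handle small $L_{4}$, recall that the factor $3$ in Theorem \ref{1.1} was needed for a law whose defect is concentrated far from the origin and points inward. Independence prevents this from happening for a sum.

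\begin{prop}\label{4.2}
Let $c(\eta)$ be the supremum of $W_{2}(S,Z)^{2}/L_{4}$ over all sums with $L_{4}<\eta$. Then $\limsup_{\eta\rightarrow0}c(\eta)\leq\frac{1}{3}$.
\end{prop}

\begin{proof}
Consider a sequence of sums of bounded variables with $L_{4}\rightarrow0$, and use the notation of Section 3 with $X=S$. Fix $\lambda>1$ and put
\[ \varepsilon=\sup\{|e(t)|:|x(t)|\leq\lambda+1\},\qquad D_{\lambda}=\int e^{2}\,1_{\{xe<0,\,|x|>\lambda\}}\,a\,dx. \]

We begin with a weighted form of Lemma \ref{3.2}. Let $\theta$ be the continuous function which equals $0$ on $(-\infty,\lambda]$, equals $1$ on $[\lambda+1,\infty)$, and is linear in between. Set $w=1+2\theta(-x\sgn e)$. The function
\[ we^{3}=e^{3}+2\theta(-x)\max(e,0)^{3}+2\theta(x)\min(e,0)^{3} \]
is locally Lipschitz in $t$, and the computation behind (\ref{cubic}) gives
\[ \int we^{2}(3+2xe)\,du=3\int we^{2}a\,dx+2\int|e|^{3}\theta'(-x\sgn e)\,a\,dx. \]
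Where the last integrand is nonzero, we have $xe<0$ and $|x|\geq\lambda$, so $|e|\leq1/\lambda$ by Lemma \ref{3.2}. The right-hand side is thus at most $(3+2/\lambda)D(S)+6D_{\lambda}$.

On the left, $w(3+2xe)\geq3$ if $xe\geq0$. The same holds if $xe<0$ and $|x|\geq\lambda+1$, since then $w=3$ and $3+2xe\geq1$. In the remaining case $w(3+2xe)\geq3-2(\lambda+1)\varepsilon$. Hence
\begin{equation}\label{local}
\left(3-2(\lambda+1)\varepsilon\right)\int e^{2}\,du\leq\left(3+\frac{2}{\lambda}\right)D(S)+6D_{\lambda}.
\end{equation}

Next we check that $\varepsilon\rightarrow0$. By Theorem \ref{1.2}, $W_{2}(S,Z)\rightarrow0$, and so $F_{S}\rightarrow\Phi$ uniformly. Since $F_{S}(x-)\leq\Phi(z)\leq F_{S}(x)$, it follows that $z-x\rightarrow0$ uniformly on $\{|x|\leq\lambda+1\}$. The Cauchy--Schwarz inequality gives
\[ |a-\varphi(z)|\leq W_{2}(S,Z),\qquad|\beta-z\varphi(z)|\leq\E|Q(Z)^{2}-Z^{2}|\leq2W_{2}(S,Z). \]
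Thus $e=\beta/a-x\rightarrow0$ uniformly on $\{|x|\leq\lambda+1\}$.

Lastly, we bound $D_{\lambda}$. For fixed $s$, the function $y\mapsto y^{2}1_{\{sy<0\}}$ is convex. Lemma \ref{4.1} and the conditional Jensen inequality therefore give
\[ D_{\lambda}\leq\sum_{i=1}^{n}\sigma_{i}^{2}\,\E\left[Y_{i}^{2};\,(S_{i}+X_{i}^{*})Y_{i}<0,\ |S_{i}+X_{i}^{*}|>\lambda\right]. \]
The event $\{|S_{i}|>\lambda-1\}$ is independent of $Y_{i}$ and has probability at most $(\lambda-1)^{-2}$. Suppose that it fails and that the event in the $i$th term occurs. Then $|X_{i}^{*}|>1$, and $X_{i}^{*}$ has the same sign as $S_{i}+X_{i}^{*}$. Hence $X_{i}^{*}Y_{i}<0$, and (\ref{onesided}) shows that $|Y_{i}|\leq\sigma_{i}^{2}$. Using (\ref{Y}) and $\sum_{i}\sigma_{i}^{4}\leq L_{4}$, we conclude that
\[ D_{\lambda}\leq\frac{L_{4}}{3(\lambda-1)^{2}}+\sum_{i=1}^{n}\sigma_{i}^{6}\leq\frac{L_{4}}{3(\lambda-1)^{2}}+L_{4}^{3/2}. \]

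Inserting these estimates and (\ref{DS}) into (\ref{local}), and applying Lemma \ref{3.1}, we find that
\[ \limsup\frac{W_{2}(S,Z)^{2}}{L_{4}}\leq\frac{1}{3}+\frac{2}{9\lambda}+\frac{2}{3(\lambda-1)^{2}}. \]
Letting $\lambda\rightarrow\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
By Proposition \ref{4.2}, there is an $\eta>0$ with $c(\eta)\leq\frac{1}{2}$. Suppose that a sum has $W_{2}(S,Z)^{2}>L_{4}/2$. Then $L_{4}\geq\eta$, so $W_{2}(S,Z)^{2}>\eta/2$, and Theorem \ref{1.2} gives
\[ \frac{W_{2}(S,Z)^{2}}{L_{4}}\leq\frac{1}{1+\frac{3}{4}W_{2}(S,Z)^{2}}\leq\frac{1}{1+\frac{3}{8}\eta}. \]
Hence $c_{2}\leq\max\{\frac{1}{2},(1+\frac{3}{8}\eta)^{-1}\}<1$.

For the lower bound, let $n=2$ and let each $X_{i}$ be uniform on $\{\pm1/\sqrt{2}\}$. Then $L_{4}=\frac{1}{2}$, and $S$ takes the values $-\sqrt{2},0,\sqrt{2}$ with probabilities $\frac{1}{4},\frac{1}{2},\frac{1}{4}$. Thus $m=2\sqrt{2}\,\varphi(\Phi^{-1}(3/4))$ and
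\[ c_{2}\geq4(1-m)=0.40476\ldots\qedhere \]
\end{proof}

\begin{rem*}
A single random sign gives the slightly smaller lower bound $2-2\sqrt{2/\pi}=0.40423\ldots$, which was noted in \cite{DMR}. We do not know whether the sum of two signs is extremal.
\end{rem*}

\end{document}
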